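\documentclass[a4paper,USenglish,cleveref,autoref,numberwithinsect]{lipics-v2021}

\usepackage{microtype}
\hideLIPIcs
\nolinenumbers

\title{A Short Proof of Plane Hamiltonicity for Convex Drawings}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\authorrunning{Claude}
\ccsdesc[500]{Mathematics of computing~Graph theory}
\ccsdesc[500]{Theory of computation~Computational geometry}
\keywords{simple drawing, convex drawing, plane Hamiltonian cycle, spanning star, uncrossed edge}

\newcommand{\calD}{\mathcal{D}}
\newcommand{\bigO}{\mathcal{O}}
\newcommand{\vs}{v_\star}

\begin{document}

\maketitle

\begin{abstract}
Rafla conjectured that a plane Hamiltonian cycle can be found in every simple drawing of the complete graph.
Bergold, Felsner, M.~Reddy, Orthaber, and Scheucher confirmed this for convex drawings.
They also showed that any two vertices of such a drawing are joined by a plane Hamiltonian path, and that a plane Hamiltonian cycle crossing no edge of a prescribed spanning star can be computed in quadratic time.

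We derive all three results from one elementary lemma, the analogue of the fact that one of the two angles between two rays is convex.
The first two results follow by deleting one vertex at a time.
The third follows from a greedy rule and needs convexity only for the triangles at the center of the star.
\end{abstract}

\section{Introduction}
\label{sec:intro}

A drawing of a graph in the plane or on the sphere is \emph{simple} if its edges are simple arcs with no vertex in their interior, and any two edges meet at most once, in a common end or in a proper crossing.
A subdrawing is \emph{plane} if no two of its edges cross.
To our knowledge, the following basic question on plane subdrawings is still open.

\begin{conjecture}[Rafla~\cite{Rafla}]
\label{conj:rafla}
For $n\ge 3$, there is a plane Hamiltonian cycle in every simple drawing of~$K_n$.
\end{conjecture}

Aichholzer, Orthaber, and Vogtenhuber~\cite{AOVtowards} proposed the stronger conjecture that any two vertices are the ends of a plane Hamiltonian path.

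\subparagraph*{Convex drawings.}

Three vertices of a simple drawing of $K_n$ span a simple closed curve, called a \emph{triangle}.
Its \emph{sides} are the two closed regions that it bounds.
Following Arroyo, McQuillan, Richter, and Salazar~\cite{AMRS}, a side is \emph{convex} if, together with any two vertices, it contains the edge between them.
The drawing is \emph{convex} if each triangle has at least one convex side.
Deleting a vertex preserves this property.

\subparagraph*{Earlier proofs.}

Arroyo, Richter, and Sunohara~\cite{ARS} established \Cref{conj:rafla} for the subclass of hereditarily convex drawings.
Bergold, Felsner, M.~Reddy, Orthaber, and Scheucher~\cite{BFROS} proved both conjectures for all convex drawings.
They control the edges in the non-convex side of a suitable triangle, recurse into both of its sides, and join the resulting paths.
With eight further lemmas, they show that the cycle can be chosen so that it crosses no edge at a prescribed vertex.
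A second proof of both conjectures for convex drawings is due to Aichholzer, Orthaber, and Vogtenhuber~\cite{AOVsep}.
They verify them for \emph{separable} drawings, in which each edge extends to a simple closed curve that meets every other edge at most once, and then prove that convex drawings are separable.
This does not give the result on a prescribed vertex, which fails for separable drawings~\cite{AOVsep}.

\subsection*{Our contribution}

We give self-contained proofs of these three theorems of Bergold et al.
Convexity enters only through \Cref{lem:narrow}.
In \Cref{sec:paths} we prove this lemma and deduce that each vertex is the hub of a plane spanning wheel or lies on two uncrossed edges.
This gives Hamiltonian paths (\Cref{thm:path}) and cycles (\Cref{thm:cycle}) without splitting the drawing or constructing separating curves.
In \Cref{sec:stars} we state the theorem on a prescribed vertex, under a weaker hypothesis than in~\cite{BFROS} (\Cref{thm:star}), and recall its consequences.
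Its proof in \Cref{sec:greedy} needs no further lemma.

Several ingredients are taken from~\cite{BFROS}: the setting of a star vertex and its bad edges, \Cref{obs:free}, and the plan of growing a path from an extremal bad edge so that the visited vertices always form an interval.
Closing a plane path with an uncrossed edge is a device from~\cite{AOVtowards}.
What we add is \Cref{lem:narrow}, the induction based on it, and the greedy rule.

\section{Paths and cycles from uncrossed edges}
\label{sec:paths}

Let $\calD$ be a simple drawing of $K_n$ with $n\ge3$.
Fix a \emph{star vertex} $\vs$, and call $\{\vs,z\}$ the \emph{star edge} of~$z$.
Number the other vertices $1,\dots,m$, where $m=n-1$, in the clockwise order in which their star edges leave~$\vs$.
Labels are taken modulo~$m$.
A non-star edge \emph{cuts} the vertex $z$ if it crosses the star edge of~$z$, and it is \emph{free} if it cuts no vertex.
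An edge $\{v,v+1\}$ that is not free is \emph{bad}.

For distinct non-star vertices $u$ and $v$, let $[u,v]$ be the cyclic interval $u,u+1,\dots,v$, and let $(u,v)$ be this interval without its two ends.
The triangle on $\vs,u,v$ has the two sides $S(u,v)$ and $S(v,u)$, where $S(u,v)$ contains the clockwise angle at $\vs$ from the star edge of $u$ to that of~$v$.
The star edge of a vertex $z\in(u,v)$ starts into the interior of $S(u,v)$.
It can cross the triangle only in $\{u,v\}$, and only once.
This gives our first observation.

\begin{observation}
\label{obs:side}
A vertex $z\in(u,v)$ lies in $S(u,v)$ if and only if $\{u,v\}$ does not cut~$z$.
In this case its whole star edge, apart from $\vs$, lies in the interior of $S(u,v)$.
\end{observation}

\begin{observation}
\label{obs:free}
Two free edges $\{u,v\}$ and $\{p,q\}$ with $p,q\in(u,v)$ do not cross.
\end{observation}

\begin{proof}
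Both $p$ and $q$ lie in the interior of $S(u,v)$, so $\{p,q\}$ crosses the triangle on $\vs,u,v$ an even number of times.
Being free, it can only cross $\{u,v\}$, and at most once.
\end{proof}

We also use the standard fact that a simple drawing of $K_4$ has at most one crossing.\footnote{%
Let $\{a,c\}$ and $\{b,d\}$ cross in~$y$.
The edge $\{a,b\}$ and the arcs from $a$ and $b$ to $y$ form a simple closed curve with $c$ and $d$ on the same side.
The edge $\{c,d\}$ can meet this curve only by crossing $\{a,b\}$ once, which parity excludes.
The same argument applies to $\{a,d\}$ and $\{b,c\}$.}

Call the interval $[u,v]$ \emph{narrow} if edges with both ends in $[u,v]$ cut only vertices of $(u,v)$.
In particular, such edges cut neither $u$ nor~$v$.
In a straight-line drawing, every interval that spans an angle less than $\pi$ at $\vs$ is narrow.

\begin{lemma}
\label{lem:narrow}
Suppose that every triangle with corner $\vs$ has a convex side.
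Then, for any two non-star vertices $u\ne v$, at least one of $[u,v]$ and $[v,u]$ is narrow.
\end{lemma}

\begin{proof}
Say $S(u,v)$ is convex.
Shift the labels so that $u=1$, and consider an edge $\{p,q\}$ with $u\le p<q\le v$.
Choose $a$ and $c$ with $u\le a\le p<q\le c\le v$ such that $S=S(a,c)$ is convex and $c-a$ is as small as possible.

Suppose that $p\notin S$.
Then $p\in(a,c)$, and $\{a,c\}$ cuts $p$ by \Cref{obs:side}.
This is the only crossing on the four vertices $\vs,a,p,c$.
So $\{c,p\}$ does not cut $a$, and therefore $a\in S(c,p)$.
Now $\{a,c\}$ has both ends in $S(c,p)$ and crosses its boundary.
Hence $S(c,p)$ is not convex and $S(p,c)$ is, contrary to the choice of $a$ and~$c$.
Thus $p\in S$, and symmetrically $q\in S$.

By convexity $\{p,q\}$ lies in $S$, so it cuts neither $a$ nor~$c$.
The star edge of a vertex $z\in(c,a)$ starts outside $S$, so convexity gives $z\notin S$.
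By \Cref{obs:side}, applied to $S(c,a)$, this star edge meets $S$ only in~$\vs$.
Hence $\{p,q\}$ cuts only vertices of $(a,c)\subseteq(u,v)$.
\end{proof}

The \emph{wheel} at $\vs$ consists of all star edges and all edges $\{v,v+1\}$.
An edge is \emph{uncrossed} if no edge of $\calD$ crosses it.

\begin{corollary}
\label{cor:wheel}
If $\calD$ is convex, then the wheel at $\vs$ is plane or two star edges are uncrossed.\footnote{%
This corollary can also be extracted from the study of maximal plane subdrawings in~\cite{BFROS}, which rests on three results from other papers.
It is not used there to find Hamiltonian paths or cycles.}
\end{corollary}

\begin{proof}
If no edge is bad, then the wheel is plane by \Cref{obs:free}.
If $\{v,v+1\}$ is bad, then $[v,v+1]$ is not narrow, so $[v+1,v]$ is narrow.
This interval contains all non-star vertices, so no edge cuts $v$ or $v+1$.
\end{proof}

\begin{theorem}[Bergold et al.~\cite{BFROS}]
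\label{thm:path}
Any two vertices $s\neq t$ of a convex drawing $\calD$ of $K_n$ are the ends of a plane Hamiltonian path.
\end{theorem}

\begin{proof}
We use induction on $n$, the case $n=2$ being trivial.
If the wheel at $s$ is plane, take the path $s,t+1,t+2,\dots,t$ in it.
Otherwise there are two uncrossed edges at $s$, and one of them, say $\{s,v\}$, does not end in~$t$.
Add it to a plane Hamiltonian path from $v$ to $t$ in $\calD-s$.
\end{proof}

\begin{theorem}[Bergold et al.~\cite{BFROS}]
\label{thm:cycle}
For $n\ge3$, there is a plane Hamiltonian cycle in every convex drawing $\calD$ of~$K_n$.
\end{theorem}

\begin{proof}
If the wheel at $\vs$ is plane, take the cycle $\vs,1,\dots,m$.
Otherwise there are two uncrossed edges $\{\vs,u\}$ and $\{\vs,v\}$.
Add them to a plane Hamiltonian path from $u$ to $v$ in $\calD-\vs$.
\end{proof}

\section{Cycles compatible with a star}
\label{sec:stars}

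The next theorem was proved in~\cite{BFROS} for convex drawings, where every vertex satisfies its hypothesis.
As in that paper, the running time assumes that the order of the edges around $\vs$ is available and that two edges can be tested for a crossing in constant time.
The proof is given in \Cref{sec:greedy}.

\begin{theorem}
\label{thm:star}
Let $\vs$ be a vertex of a simple drawing of $K_n$, $n\ge3$, such that every triangle with corner $\vs$ has a convex side.
Then some plane Hamiltonian cycle crosses no edge at~$\vs$, and such a cycle can be found in $\bigO(n^2)$ time.
\end{theorem}

The consequences drawn in~\cite{BFROS} carry over to this setting.
An \emph{empty $k$-cycle} is a plane cycle of length $k$ that has a side with no vertex in its interior.

\begin{corollary}
\label{cor:consequences}
Under the hypothesis of \Cref{thm:star}, the drawing contains
\begin{enumerate}
\item a plane subdrawing with $2n-3$ edges that includes a Hamiltonian cycle,
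\item a plane Hamiltonian path through any prescribed edge at $\vs$, and
\item an empty $k$-cycle for each $k$ with $3\le k\le n$.
\end{enumerate}
\end{corollary}

\begin{proof}
Let $\vs,x_1,\dots,x_m$ be the cycle from \Cref{thm:star}.
Its union with the star is plane and has $2n-3$ edges.
This union contains the Hamiltonian path $x_1,\dots,x_{i-1},\vs,x_i,\dots,x_m$ through $\{\vs,x_i\}$.
It also contains the $k$-cycle $\vs,x_1,\dots,x_{k-1}$.
The remaining vertices, if any, form a path disjoint from this cycle, so they all lie on the same side of it.
\end{proof}

\section{A greedy construction of the cycle}
\label{sec:greedy}

\begin{proof}[Proof of \Cref{thm:star}]
If no edge is bad, then the wheel at $\vs$ is plane and we take the cycle $\vs,1,\dots,m$.
Otherwise, choose a bad edge $\{v,v+1\}$ and a vertex $w$ cut by it such that $[v+1,w]$ has as few vertices as possible.
Shift the labels so that $v=m$ and $v+1=1$.
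Then $1<w<m$, and the following two properties hold.

\begin{description}
\item[(A)] The interval $[z,m]$ is narrow for $1\le z\le w$, and $[1,z]$ is narrow for $w\le z\le m$.
\item[(B)] No edge $\{y-1,y\}$ cuts a vertex $z$ with $1<y<z\le m$.
\end{description}

Indeed, since $\{m,1\}$ cuts $w$, the interval $[m,z]$ is not narrow for $z\le w$, and $[z,1]$ is not narrow for $z\ge w$.
So \Cref{lem:narrow} gives~(A).
Property~(B) follows from (A) if $z\ge w$, and from the minimality of $[1,w]$ if $z<w$.

We build a path $P$ through all non-star vertices, beginning with $1,2,\dots,w$.
At each later step, the unvisited vertices are $i,\dots,j$ for some $w<i\le j\le m$, and the current end $x$ of $P$ is $i-1$ or $j+1$.
If $i=j$, we append this last vertex.
If $i<j$, we apply the following rule.

\begin{quote}
\emph{Append $j$ if neither $\{x,j\}$ nor $\{i,j\}$ cuts an unvisited vertex. Otherwise append~$i$.}
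\end{quote}

We claim that every edge $e$ of $P$ is free.
Let $z$ be a vertex of $P$ that is not an end of~$e$.
We show that $e$ does not cut~$z$.

\begin{description}
\item[Case 1: $z$ comes before $e$ on $P$.]
It suffices to find a narrow interval that has $z$ as an end and contains all vertices visited after~$z$.
If $z\le w$, then $[z,m]$ is such an interval by~(A).
If the rule appended $z$ as $j$, then $[1,j]$ is one, again by~(A).
If the rule appended $z$ as~$i$, then an edge with both ends in $\{x,i,j\}\subseteq[j,i]$ cuts a vertex of $[i,j]$.
So $[j,i]$ is not narrow, and by \Cref{lem:narrow} we can take $[i,j]$.

\item[Case 2: $z$ comes after $e$ on $P$.]
If $e$ belongs to the initial path $1,\dots,w$ or is a step from $i-1$ to $i$, then $z$ is larger than both ends of $e$, and (B) applies.
Otherwise $e$ is a step from $x$ to $j$, or a step from $j+1$ to~$i$.
In the first case $e$ passed the test of the rule in this very step.
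In the second case it passed the test in the preceding step, which appended $j+1$.
Either way, $z$ was unvisited at the time of the test.
\end{description}

Thus $P$ crosses no star edge.
The vertices that follow an edge $\{p,q\}$ on $P$ form an interval avoiding $p$ and $q$, so they all lie in $(p,q)$ or all lie in $(q,p)$.
By \Cref{obs:free}, $P$~is plane.
Joining its ends to $\vs$ gives the required cycle.

\subparagraph*{Running time.}
Listing the vertices cut by one edge takes $\bigO(n)$ time.
We do this for the $m$ edges $\{v,v+1\}$ to find the labeling and $w$, and for two edges in each of the fewer than $n$ applications of the rule.
The total is $\bigO(n^2)$.
\end{proof}

\section{Conclusion}
\label{sec:conclusion}

The proof of \Cref{thm:star} uses just one property of the star vertex: of any two opposite intervals $[u,v]$ and $[v,u]$, at least one is narrow.
Hence \Cref{conj:rafla} holds for every simple drawing that has a single vertex with this property.
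Such a vertex need not exist, since there are simple drawings in which every plane Hamiltonian cycle crosses every spanning star~\cite{BFROS}.
The induction in \Cref{sec:paths} asks only that each vertex, in each induced subdrawing on at least three vertices, has a plane wheel or two uncrossed edges.
It would be interesting to know which non-convex drawings satisfy this condition.

\end{document}
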